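\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\begin{document}

\newtheorem{proposition}{Proposition}[section]
\newcommand\sgn{\mathop{\mathrm{sgn}}\nolimits}
\newcommand\ev{\mathrm{ev}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\newcommand\bT{\mathbb{T}}
\newcommand\bE{\mathbb{E}}

\title{A complete set of Fay identities for bright solitons.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all bilinear difference identities with constant coefficients for the
bright-soliton tau-functions. They are spanned by one explicit interpolation
formula. For $n$ shift parameters, each repeated any number of times, only
finitely many identities are independent up to translation, and we compute their
generic number: $1, 36, 705, 12360, \dots$ We also obtain a seven-term equation
for the Ablowitz-Ladik solitons which is not a linear combination of the known
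soliton Fay identities.
\end{abstract}

\section{Introduction.}

The starting point of this work is the paper \cite{V15}, in which Vekslerchik,
continuing his study \cite{V14} of dark solitons, obtained three families of
bilinear identities for the tau-functions $\tau$, $\sigma$, $\rho$ of bright
solitons. They are counterparts of Fay's identities \cite{Fay}, and they give a
short route to the solitons of the Ablowitz-Ladik hierarchy (ALH) \cite{AL75}.
It is remarked in \cite{V15} that the list is not exhaustive. Our aim is to
determine the full list.

Many related families are known. The usual way to obtain them is to substitute
Miwa variables \cite{M82} into the bilinear residue identity of a hierarchy; see
\cite{T06,T07} and, for recent work, \cite{SZ26,GWZC26}. Theta-function
identities with summation over subsets are derived in \cite{V20}. Hirota's
\emph{differential} equations for reductions of the KP hierarchy were counted in
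\cite{DJKM82}. We do not know of a corresponding classification of
\emph{difference} identities with repeated shifts. Repetitions cannot be avoided
in applications, because a lattice variable counts the repetitions of a shift.
We show that they lead to identities outside the linear span of the usual ones.

The closest earlier result comes from another subject. We reduce the problem to
finding the linear relations among certain rational functions $W_d$, labelled by
divisors $d$. If $d$ has degree zero and consists of $2q$ points with
coefficients $\pm1$, then $W_d$ is the Pfaffian factor of a Moore-Read quasihole
wave function \cite{MR91}, in the two-layer form of \cite{CGT01}. Nayak and
Wilczek \cite{NW96} (see also \cite{RR96}) showed that these functions span a
space of dimension $2^{q-1}$. We borrow from this literature the idea of bounding
dimensions by counting antisymmetric polynomials. The two ways of inserting a
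point used below are the standard bosonized forms of two Majorana fermions. Here
we treat arbitrary divisors, and the proofs use no field theory.

In section \ref{sec-mat} we include $\tau$, $\sigma$, $\rho$ in a chain of
tau-functions and pass to the functions $W_d$. In section \ref{sec-fay} we derive
a family that spans all identities (proposition \ref{prop-main}). In section
\ref{sec-count} we bound the range of an identity and count the identities for
the whole chain (proposition \ref{prop-count}). Section \ref{sec-app} contains
the new equation for the ALH. Throughout, dependence of identities means linear
dependence. Identities that contain derivatives are not considered.

\section{Soliton matrices and tau-functions. \label{sec-mat}}

\subsection{Matrices and shifts.}

We recall the setting of \cite{V15}. Let $\mathsf{L}$ and $\mathsf{R}$ be
diagonal $N\times N$ matrices whose $2N$ entries $L_j$, $R_j$ are distinct and
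differ from the shift parameters in use. The matrices $\mathsf{A}$, $\mathsf{B}$
and the shifts $\bT_\xi$ are determined by
\begin{eqnarray}
  \mathsf{LA}-\mathsf{AR}=|\alpha\rangle\langle a|, \qquad
  \mathsf{RB}-\mathsf{BL}=|\beta\rangle\langle b|,
\\
  \bT_\xi\langle a|=\langle a|(\mathsf{R}-\xi)^{-1}, \qquad
  \bT_\xi\langle b|=\langle b|(\mathsf{L}-\xi),
\end{eqnarray}
and the tau-functions are
\begin{equation}
\fl\quad
  \tau=\det(1+\mathsf{AB}), \qquad
  \sigma=\tau\langle a|(1+\mathsf{BA})^{-1}|\beta\rangle, \qquad
  \rho=\tau\langle b|(1+\mathsf{AB})^{-1}|\alpha\rangle .
\end{equation}

\subsection{The chain of tau-functions.}

Give each of the points $L_j$, $R_j$ a charge $e$ and a weight $w$:
\begin{equation}
\fl\qquad
  e(L_j)=1,\quad w(L_j)=\alpha_jb_j,\qquad
  e(R_j)=-1,\quad w(R_j)=-\beta_ja_j .
\end{equation}
The shift $\bT_\xi$ multiplies $w(x)$ by $(x-\xi)^{e(x)}$. For $k\in\mathbb{Z}$
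put
\begin{equation}
  \theta_k=\sum_{I:\;e(I)=k}\;\prod_{x\in I}w(x)
  \prod_{\{x,x'\}\subset I}(x-x')^{2e(x)e(x')},
\label{def-theta}
\end{equation}
where $I$ runs over the subsets of the $2N$ points and $e(I)$ is the total
charge. These are the usual Hirota sums \cite{H04}, and
\begin{equation}
  \tau=\theta_0,\qquad \rho=\theta_1,\qquad \sigma=-\theta_{-1}.
\end{equation}
Indeed, $\mathsf{A}_{jk}=\alpha_ja_k/(L_j-R_k)$ and
$\mathsf{B}_{kj}=-\beta_kb_j/(L_j-R_k)$, so the first equality follows from the
Cauchy-Binet formula and Cauchy's determinant. For the second one, write
$\tau+\rho=\det(1+\mathsf{AB}+|\alpha\rangle\langle b|)$ and repeat the expansion
with $\mathsf{A}$ bordered by $|\alpha\rangle$ and $\mathsf{B}$ by $\langle b|$.
The third is obtained in the same way.

The index $k$ can be treated as a shift at infinity. By a \emph{divisor} we mean
a finite sum $m=\sum m_\xi[\xi]$ of points of $\mathbb{C}\cup\{\infty\}$ with
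integer coefficients and \emph{even} degree $\deg m=\sum m_\xi$. Set
\begin{equation}
\fl\qquad
  \theta(m)=\prod_{\xi\ne\infty}\bT_\xi^{m_\xi}\;\theta_{-\deg m/2},
  \qquad
  P_M(d)=\theta\Bigl(\frac{M+d}{2}\Bigr)\,\theta\Bigl(\frac{M-d}{2}\Bigr).
\end{equation}
Every product of two shifted tau-functions has the form $P_M(d)$, with a
\emph{centre} $M$ and a \emph{difference} $d$ defined up to sign. An
\emph{identity} is a finite linear combination of such products that vanishes for
all $N$ and all soliton data. Its coefficients may depend on the shift
parameters only. We identify the symbols $P_M(d)$ and $P_M(-d)$.

\subsection{Reduction to rational functions.}

For a divisor $d$, points $x=(x_1,\dots,x_K)$ and signs $s=(s_1,\dots,s_K)$
define
\begin{equation}
\fl\quad
  \varphi_d^{\pm}(y)=\prod_{\xi\ne\infty}(y-\xi)^{\lceil\pm d_\xi/2\rceil},
  \qquad
  C_d(x;s)=\prod_{a<b}(x_a-x_b)^{s_as_b}\prod_a\varphi_d^{s_a}(x_a)
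\end{equation}
and
\begin{equation}
  W_d(x_1,\dots,x_K)=\sum_{s_1+\dots+s_K=-\deg d/2}C_d(x;s).
\label{def-W}
\end{equation}
The symbol $W_d$ denotes the whole sequence of these functions,
$K=0,1,2,\dots$ Clearly $W_{-d}=W_d$. The polynomial
$\omega=\varphi_d^+\varphi_d^-$ has simple zeros at the finite points with odd
$d_\xi$ and no other zeros.

Expanding in the weights, as is done in \ref{proof-A}, gives the following form
of Hirota's $N$-soliton condition.

\begin{proposition} \label{prop-crit}
The equation $\sum c_{M,d}P_M(d)=0$ is an identity if and only if
$\sum_d c_{M,d}W_d=0$ for every $M$.
\end{proposition}

Thus it suffices to study identities with a single centre, and the choice of this
centre does not matter. We write $P(d)$ for $P_M(d)$ and do not distinguish
identities that differ by a translation of the centre. Two differences $d$, $d'$
admit a common centre exactly when $(d-d')/2$ is a divisor. We then say that they
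are in the same \emph{class}. The number of independent identities is the sum
over classes of the number of independent linear relations among the $W_d$, with
$d$ taken up to sign.

\section{Fay identities. \label{sec-fay}}

\subsection{Interpolation spaces.}

Write $|d|=\sum|d_\xi|[\xi]$ and $\Delta(x)=\prod_{a<b}(x_a-x_b)$. For
nonnegative divisors, $D'\preceq D$ means that the coefficients of $D-D'$ are
nonnegative and even. If $D\ge0$ has degree $2q$, let $\cA(D)$ be the space of
sequences of antisymmetric rational functions $f(x_1,\dots,x_K)$, $K\ge0$, such
that
\begin{itemize}
\item[(i)] $f\,\Delta(x)/\prod_a\varphi_D^-(x_a)$ is a polynomial of degree at
most $K+q-2$ in each variable;
\item[(ii)] $(y-y')f(x_1,\dots,x_K,y,y')\to2\omega(y)f(x_1,\dots,x_K)$ as
$y'\to y$.
\end{itemize}
Note that $\cA(D')\subset\cA(D)$ if $D'\preceq D$.

Let $Y$ be an ordered set of $q$ distinct finite points outside the support of
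$D$. Its subsets carry the induced order. \emph{An element $f\in\cA(D)$ is
determined by the $2^q$ numbers $f(S)$, $S\subset Y$.} Indeed, suppose that they
all vanish, and take the least $K$ for which $f(x_1,\dots,x_K)\not\equiv0$. By
(ii), this function has no poles at $x_a=x_b$. Hence
$f/\prod_a\varphi_D^-(x_a)$ is an antisymmetric polynomial of degree less than
$q$ in each variable. It vanishes on $Y^K$, so it is zero, a contradiction.

Next we construct elements of these spaces. For an ordered set
$T=(y_1,\dots,y_p)$ of distinct finite points outside the support of $d$, put
\begin{equation}
\fl\qquad
  V_d^T(x)=\sum_{s,t}t_1\cdots t_p\,C_d(x,T;s,t)
  =\sum_{t\in\{\pm1\}^p}t_1\cdots t_p\,C_d(T;t)\,W_{d+2t}(x).
\label{def-V}
\end{equation}
The first sum is restricted by $\sum s_a+\sum t_b=-\deg d/2$, and in the second
one $2t$ stands for $\sum2t_b[y_b]$. In particular, $V_d^\emptyset=W_d$.
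Reordering $T$ changes at most the sign of $V_d^T$. We claim that
\begin{equation}
  V_d^T\in\cA(|d|).
\label{V-in-A}
\end{equation}
Antisymmetry holds because all exponents $s_as_b$ are odd. A pole at $x_a=x_b$ or
at $x_a=y_b$ comes from the two ways of giving these points opposite signs. In
the first case the two residues are equal, which gives (ii). In the second case
they cancel because of the factor $t_b$. At a finite point of the support, each
term has order at least that of $\varphi^-_{|d|}$. Finally, the restriction on
the signs shows that each term has degree
\begin{equation}
  -1-s_ad_\infty/2+(\deg\omega)/2
\label{growth}
\end{equation}
in $x_a$ at infinity, which is at most
$\deg\varphi_{|d|}^-+\frac12\deg|d|-1$. This proves (i).

\subsection{Derivation of the complete family.}

Let us evaluate $V_D^T(S)$ for $S,T\subset Y$. At each $y\in S\cap T$ one of the
variables $x_a$ tends to a point of $T$. If the two carry opposite signs, summing
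over both possibilities removes the pole, as above. If they carry equal signs,
there is a vanishing factor $x_a-y$. So only the terms with opposite signs at all
points of $S\cap T$ contribute. The sum of all signs must be $-q=-|Y|$. This is
possible only if $S=Y\setminus T$ and all signs are negative. Therefore
\begin{equation}
  V_D^T(S)=\delta_{S,Y\setminus T}\,(-1)^{|T|}\sgn(S,T)\,
  \Delta(Y)\prod_{y\in Y}\varphi_D^-(y),
\label{dual}
\end{equation}
where $\sgn(S,T)$ is the sign of the permutation that takes $Y$ to $(S,T)$.

It follows that the $V_D^T$, $T\subset Y$, form a basis of $\cA(D)$, so that
\begin{equation}
  \dim\cA(D)=2^{\deg D/2}.
\label{dim-A}
\end{equation}
Moreover, $f=\sum_T f(Y\setminus T)\,V_D^T/V_D^T(Y\setminus T)$ for every
$f\in\cA(D)$. Taking $f=W_d$ and using \eref{def-V} and proposition
\ref{prop-crit}, we obtain the first part of the following statement.

\begin{proposition} \label{prop-main}
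Let $|d|\preceq D$, and let $Y$ be any ordered set of $\frac12\deg D$ distinct
finite points outside the support of $D$. Then
\begin{equation}
\fl\quad
  P(d)=\sum_{S\sqcup T=Y}
  \frac{\sgn(S,T)\,W_d(S)}{\Delta(Y)\prod_{y\in Y}\varphi_D^-(y)}
  \sum_{t\in\{\pm1\}^T}\Bigl(\prod_{y\in T}(-t_y)\Bigr)\,C_D(T;t)\,P(D+2t).
\label{main}
\end{equation}
Every identity is a linear combination of the identities \eref{main}. More
precisely, an equation $\sum c_dP(d)=0$ with a single centre and with all
$|d|\preceq D$ is an identity if and only if
\begin{equation}
  \sum_dc_dW_d(S)=0\qquad\mbox{for all }S\subset Y,
\label{test}
\end{equation}
and in that case it is the sum of the equations \eref{main} with coefficients
$c_d$.
\end{proposition}

Only the sets with $|S|\equiv\frac12\deg d$ modulo $2$ contribute to \eref{main},
and for them $D+2t$ is in the class of $d$. The criterion \eref{test} follows
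from proposition \ref{prop-crit}, because $\sum c_dW_d\in\cA(D)$ is determined by
its values on the subsets of $Y$. The right-hand side of \eref{main} depends on
$d$ only through $W_d(S)$, so under \eref{test} the right-hand sides cancel in
the sum. This completes the proof.

For example, $d=0$, $D=2[\infty]$, $Y=\{y\}$ gives
$P(0)=P(2[\infty]-2[y])-P(2[\infty]+2[y])$. With the centre $M=0$ this is
\begin{equation}
  \tau^2=(\bT_y\tau)(\bT_y^{-1}\tau)+(\bT_y\sigma)(\bT_y^{-1}\rho),
\label{simplest}
\end{equation}
the simplest identity of \cite{V15}.

\section{Number of identities. \label{sec-count}}

Now we fix $n\ge1$ distinct parameters $\xi_1,\dots,\xi_n$ and allow only
divisors supported on $\{\infty,\xi_1,\dots,\xi_n\}$.

It is convenient to make all these points finite. After a translation we have
$\xi_i\ne0$. Put $z_0=0$, $z_i=1/\xi_i$, and let $d'$ be the image of $d$ under
the inversion. Substitution into \eref{def-W} gives
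\begin{equation}
\fl\qquad
  W_d(1/x_1,\dots,1/x_K)=G(x)\,W_{d'}(x)\prod_{i=1}^n(-z_i)^{d_{\xi_i}\deg d/4},
\end{equation}
where the square roots of $-z_i$ are fixed and $G\not\equiv0$ depends on $d$ only
through the parities of its coefficients. So we may count relations for divisors
$d=\sum d_i[z_i]$ supported on a set $Z=\{z_0,\dots,z_n\}$ of finite points.

We fix the parities of the $d_i$ and sum over them at the end. This joins two
classes. No new relations arise, because the $W_d$ of one class vanish for odd
$K$ and those of the other for even $K$.

\subsection{Levels.}

We use two operations on sequences. The first is
$(\ev_zf)(x_1,\dots,x_K)=f(x_1,\dots,x_K,z)$. It maps $\cA(D)$ to $\cA(D+2[z])$
if $D_z=0$. The second, $\Lambda_{z,j}$ with $j\ge2$, takes the coefficient of
$(y-z)^{-\lfloor j/2\rfloor}$ in the Laurent expansion of $f(x_1,\dots,x_K,y)$ at
$y=z$. It annihilates $\cA(D)$ if $D_z\le j-2$. Writing $\doteq$ for equality up
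to a nonzero constant factor, we have
\begin{eqnarray}
  \Lambda_{z,j}V_d^T\doteq V^T_{d-2\sgn(d_z)[z]} \qquad (|d_z|=j),
\label{lower}
\\
  \Lambda_{z,2}\,\ev_zf\doteq f \qquad (f\in\cA(D),\ D_z=0).
\label{undo}
\end{eqnarray}
The second formula is (ii). For the first one, note that only the terms in which
$y$ has the sign $s=-\sgn d_z$ are singular at $z$. In these terms the factors
$(x_a-y)^{s_as}$ and $(y-y_b)^{st_b}$, taken at $y=z$, replace $d$ by $d+2s[z]$.
The same observation shows that, for $d_z=0$ and $z\notin T$, the pairs
\begin{equation}
  \bigl(\ev_zV_d^T,\;V_d^{T\cup z}\bigr)
  \qquad\mbox{and}\qquad
  \bigl(V^T_{d+2[z]},\;V^T_{d-2[z]}\bigr)
\label{pairs}
\end{equation}
are related by an invertible $2\times2$ matrix.

Apply \eref{pairs} at every point where a divisor has the coefficient $\pm2$.
This invertible change replaces the family of all $W_d$ by the family
\begin{equation}
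  V_d^{S,T}=\Bigl(\prod_{z\in S}\ev_z\Bigr)V_d^T,
\label{gens}
\end{equation}
where now $d$ has no coefficients $\pm2$, and $S$, $T$ are disjoint subsets of
$Z$ outside the support of $d$. The trivial relations $W_{-d}=W_d$ become
$V_{-d}^{S,T}=(-1)^{|T|}V_d^{S,T}$.

We call $D=|d|+2\sum_{z\in S}[z]$ the \emph{level} of the generator \eref{gens}.
A generator of level $D$ belongs to $\cA(D)$. Let $r$ be the number of points of
$Z$ with $D_i\ne2$. At each of them there is a binary choice: the sign of $d_i$
if $D_i>0$, or membership of $T$ if $D_i=0$. Hence, modulo the trivial relations,
the number of generators of level $D$ is
\begin{equation}
  a(D)=2^{r-1}\quad(r\ge1),\qquad a(D)=1\quad(r=0).
\end{equation}

Let $\Lambda_D$ be the product of the $\Lambda_{z_i,D_i}$ over all $i$ with
$D_i\ge2$, the factors with $D_i=2$ acting first. Taking a Laurent coefficient at
one point does not raise the order of a pole at another point. Therefore
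\begin{equation}
  \Lambda_D\,\cA(D')=0\qquad\mbox{unless }D\preceq D'.
\label{triang}
\end{equation}
On the $r$ points with $D_i\ne2$ put $E_i=D_i$ if $D_i\le1$, and $E_i=D_i-2$ if
$D_i\ge3$. By \eref{lower} and \eref{undo}, $\Lambda_D$ takes the generators of
level $D$, up to nonzero factors, to the spanning vectors of
\begin{equation}
  \cU(E)=\mathrm{span}\bigl\{V_d^T:\ |d|=E,\ T\subset\{z_i:E_i=0\}\bigr\}.
\end{equation}
For $r=0$ this space is spanned by $W_0\ne0$. The other cases are covered by the
following statement, proved in \ref{proof-B}.

\begin{proposition} \label{prop-rank}
Let nonnegative integers $E_1,\dots,E_r$ with even sum $2q$ be attached to
$r\ge1$ distinct finite points.
\begin{itemize}
\item[(a)] For generic points, $\dim\cU(E)=2^{\min(r-1,\,q)}$.
\item[(b)] If some $E_i\ge\max(1,2r-3)$, then $\dim\cU(E)=2^{r-1}$ for all
distinct points.
\end{itemize}
\end{proposition}
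Here and below `generic' means outside a proper algebraic subset.

\subsection{Counting.}

Take a nontrivial relation among the generators, and let $D$ be maximal among the
levels that occur in it. By \eref{triang}, $\Lambda_D$ turns it into a nontrivial
relation among the $a(D)$ spanning vectors of $\cU(E)$. If some $D_i>2n$, then
$E_i\ge2n-1\ge2r-3$, and part (b) excludes this. Thus all relations lie in the
finite box $D_i\le2n$, to which we now restrict the levels.

Assume that the points are generic. Put $b(D)=2^q$, where $2q=\sum E_i$. By
\eref{triang} and part (a), the generators whose levels lie in any given set span
a space of dimension at least $\sum\min(a(D),b(D))$, the sum being over that set.
We show that for the box this bound is exact.

The integer $g=r-q$ equals $\sum_{i=0}^n\gamma(D_i)$, where
\begin{equation}
\fl\qquad
  \gamma(0)=1,\qquad\gamma(1)=\frac12,\qquad\gamma(2)=0,\qquad
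  \gamma(j)=2-\frac j2\quad(j\ge3).
\end{equation}
Let $\cD$ be the set of levels with $g\ge1$. We have $a\ge b$ on $\cD$ and
$a\le b$ outside it. Since $\gamma(j+2)\le\gamma(j)$, the set $\cD$ contains,
together with $D$, all $D'\preceq D$. Summing a geometric series at each point
gives
\begin{equation}
  \sum_{D'\preceq D}b(D')=2^{\deg D/2}=\dim\cA(D).
\end{equation}
Hence, for $D\in\cD$, the generators of the levels strictly below $D$ already
span a subspace of $\cA(D)$ of codimension at most $b(D)$.

Now add the levels one at a time, in an order compatible with $\preceq$. A level
in $\cD$ raises the dimension by at most $b(D)$, and any other level by at most
$a(D)$. So the total dimension is $\sum\min(a,b)$, and the number of relations is
\begin{equation}
  \sum_{D:\;g\ge2}\bigl(a(D)-b(D)\bigr)
  =\sum_{D:\;g\ge2}2^r\Bigl(\frac12-2^{-g}\Bigr).
\label{sum}
\end{equation}
All levels with $g\ge2$ lie in the box, because $\gamma\le1$ forces
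$\gamma(D_i)\ge2-n$.

To sum \eref{sum} over all parities, give a point with $D_i=j$ the weight
$u^{2-2\gamma(j)}$, doubled if $j\ne2$. The weight of $D$ is then
$2^ru^{2(n+1-g)}$, and the power of $u$ is even exactly when $\deg D$ is even.
The weights of one point add up to
\begin{equation}
  h(u)=2+4u+3u^2+\frac{2u^3}{1-u}.
\end{equation}
Writing $[u^k]$ for the coefficient of $u^k$, we reach the following result.

\begin{proposition} \label{prop-count}
For any $n\ge1$ distinct shift parameters, every product $P(d)$ that occurs in an
identity satisfies $|d_\xi|\le2n$ for all $\xi$, including $\xi=\infty$. In
particular, there are finitely many independent identities up to translation.
For generic parameters their number is
\begin{equation}
  I_n=\sum_{j=0}^{n-1}\Bigl(\frac12-2^{j-n-1}\Bigr)\,[u^{2j}]\,h(u)^{n+1}.
\end{equation}
The first values are $I_1=1$, $I_2=36$, $I_3=705$ and $I_4=12360$.
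\end{proposition}

For instance, $I_2=\frac38\cdot8+\frac14\cdot132$, and for $n=1$ the only
identity is \eref{simplest}. The bound $2n$ is sharp. For $n=1$ it is attained by
\eref{simplest}, and for $n\ge2$ the level $2n[z_0]$ has $g=2$ and therefore
occurs in a relation. Since ranks can only drop under specialization, there are
at least $I_n$ identities for any distinct parameters.

There can be more. Take $n=3$ and $D=(4,4,4,0)$, which is a maximal element of
$\cD$ with $a=b=8$. After the change \eref{pairs}, one of the eight spanning
vectors of $\cU(2,2,2,0)$ is $V_0^Z\in\cA(0)$. It is determined by its $K=0$
component,
\begin{equation}
  2\bigl(z_{01}^2z_{23}^2+z_{02}^2z_{13}^2+z_{03}^2z_{12}^2\bigr)/\Delta(Z),
  \qquad z_{ij}=z_i-z_j,
\end{equation}
which vanishes if $\xi_1,\xi_2,\xi_3$ form an equilateral triangle. Then
$\Lambda_D$ has rank at most $7$ on the span of the generators with levels in
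$\cD$. On $\cA(D)$ its rank is at least $8$, by \eref{lower} and \eref{dual}.
Thus this span is a proper subspace of $\sum_{D'\in\cD}\cA(D')$. The dimension of
the latter space cannot exceed its generic value $\sum_{D'\in\cD}b(D')$, so there
are more than $705$ identities in this case.

\section{A new equation for the solitons of the ALH. \label{sec-app}}

In \cite{V15}, the bright solitons of the ALH and the positive Miwa shifts are
given by
\begin{equation}
\fl\qquad
  \tau_j=\bT_0^j\tau,\qquad\sigma_j=\bT_0^{j+1}\sigma,\qquad
  \rho_j=\bT_0^{j-1}\rho,\qquad\bE_\xi=\bT_\xi\bT_0^{-1}.
\end{equation}
Equations with two Miwa shifts therefore correspond to three distinct parameters
$0,\xi,\eta$. We exhibit one that contains only $\tau$, $\sigma$, $\rho$ and lies
outside the span of the identities of \cite{V15}.

Write divisors as $(d_0,d_\infty,d_\xi,d_\eta)$, and let $W_1,\dots,W_8$ be the
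sequences $W_d$ for
\begin{equation}
\fl\quad
  \begin{array}{llll}
  1:\ (3,-3,1,-1), & 2:\ (3,-3,-1,1), & 3:\ (3,3,-1,-1), & 4:\ (1,-1,1,-1),\\
  5:\ (1,-1,-1,1), & 6:\ (-1,3,1,1), & 7:\ (3,-1,1,1), & 8:\ (1,1,-1,-1).
  \end{array}
\end{equation}
We claim that the sequence
\begin{equation}
\fl\qquad
  f=\xi^2(W_1-W_4)-\eta^2(W_2-W_5)+(\xi-\eta)(W_3-W_6-\xi^2\eta^2W_7)
\label{seven-W}
\end{equation}
is zero. It belongs to $\cA(3,3,1,1)$, for which $q=4$, and it vanishes for odd
$K$. So it suffices to check $K=0,2,4$. The case $K=0$ is immediate.

For $K=2$ put $H=(xy+\xi\eta)(x+y)-(\xi+\eta)xy$. The values at $(x,y)$,
multiplied by $xy/(x-y)$, are
\begin{equation}
\fl\quad
  \begin{array}{ll}
  W_1-W_4:\quad H-\eta(x^2+y^2), & W_2-W_5:\quad H-\xi(x^2+y^2),\\[1mm]
  W_3:\quad x^2y^2+\xi^2\eta^2+\xi\eta(x^2+y^2)-H,\quad &
  W_6:\quad x^2y^2,\qquad W_7:\quad1,
  \end{array}
\end{equation}
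and they cancel in \eref{seven-W}.

By (i) and (ii), the $K=4$ component is now $c\,\Delta(x)/(x_1x_2x_3x_4)$ with a
constant $c$. Its coefficient of $x_1^2x_4^{-1}$ as $x_1\to\infty$, $x_4\to0$ is
$c(x_2-x_3)$. Only $W_1$, $W_2$ and $W_3$ contribute to this coefficient. They
give $-\eta W_4$, $-\xi W_5$ and $\xi\eta W_8$ respectively, evaluated at
$(x_2,x_3)$. Hence
\begin{equation}
  c(x_2-x_3)=-\xi\eta\bigl[\xi(W_4-W_8)-\eta(W_5-W_8)\bigr](x_2,x_3).
\end{equation}
Since $(W_4-W_8)(x,y)=-\eta(x-y)$ and $(W_5-W_8)(x,y)=-\xi(x-y)$, we get $c=0$,
and so $f=0$.

To compare this with the known identities, call an identity \emph{narrow} if the
signs of its differences $d$ can be chosen so that, at every point $\zeta$, the
numbers $d_\zeta$ lie in an interval of length $4$. In each identity of
proposition 3.1 of \cite{V15}, all differences have the form $d^\circ\pm2[\zeta]$
with one divisor $d^\circ$ and various points $\zeta$. The finite part of
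$d^\circ$ is $\mathrm{X}-\mathrm{Y}$, in the notation used there, and its degree
is $2$ for the first family and $0$ for the other two. So these identities are
narrow, and the same is true of their dual and Miwa forms in \cite{V15}. The
bilinear sums over subsets in \cite{V20}, where all $|d_\zeta|\le2$, are also of
narrow type.

Let $\ell(W_d)$ be the coefficient of $x^2y^{-1}$ in the expansion of $W_d(x,y)$
for large $x$ and small $y$. For $d$ in the class of the divisors above, with any
support, define
\begin{equation}
  \ell'(d)=\sgn(d_0d_\infty)\,\ell(W_d),
\end{equation}
and put $\ell'=0$ on the other classes. Note that $\ell'(-d)=\ell'(d)$. If
$|d_0|=1$, there is no pole at $y=0$. If $|d_\infty|=1$, the degree \eref{growth}
is at most $1$. So $\ell'(d)\ne0$ requires $|d_0|\ge3$ and $|d_\infty|\ge3$.

In a narrow identity, all terms with this property have the same
$\sgn(d_0d_\infty)$. Therefore $\sum c_d\ell'(d)=\pm\ell(\sum c_dW_d)=0$. On the
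other hand, $\ell(W_1)=-\eta$, $\ell(W_2)=-\xi$ and $\ell(W_3)=\xi\eta$, so for
the relation \eref{seven-W}
\begin{equation}
  \sum_dc_d\,\ell'(d)=2\xi\eta(\xi-\eta)\ne0.
\end{equation}
It remains to apply proposition \ref{prop-crit} with the centre
$M=(2j-1,-2j-1,1,1)$.

\begin{proposition} \label{prop-alh}
For distinct nonzero $\xi$ and $\eta$, the bright solitons of the ALH satisfy
\begin{eqnarray}
\fl\qquad
  \xi^2\bigl[(\bE_\xi\tau_{j+2})(\bE_\eta\tau_{j-1})
            -(\bE_\xi\tau_{j+1})(\bE_\eta\tau_j)\bigr]
\nonumber\\
\fl\qquad\qquad
  -\;\eta^2\bigl[(\bE_\eta\tau_{j+2})(\bE_\xi\tau_{j-1})
            -(\bE_\eta\tau_{j+1})(\bE_\xi\tau_j)\bigr]
\nonumber\\
\fl\qquad
  =(\xi-\eta)\bigl[\sigma_j\,\bE_\xi\bE_\eta\rho_{j+1}
    -\rho_{j+1}\,\bE_\xi\bE_\eta\sigma_j
    -\xi^2\eta^2\rho_{j-1}\,\bE_\xi\bE_\eta\sigma_{j+2}\bigr].
\end{eqnarray}
This equation is not a linear combination of narrow identities, even if arbitrary
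translations and additional shift parameters are allowed.
\end{proposition}

Thus the span of the family \eref{main} is strictly larger than that of the
difference identities of \cite{V15}, already for the original triplet $\tau$,
$\sigma$, $\rho$.

\appendix

\section{Proof of proposition \ref{prop-crit}. \label{proof-A}}

The weights are independent variables. A pair of subsets $I$, $I'$ in the product
$\theta(m)\theta(m')=P_M(d)$ contributes to the monomial
$\prod_{x\in J}w(x)^2\prod_{a=1}^Kw(x_a)$, where $J=I\cap I'$ and
$x_1,\dots,x_K$ are the other points of $I\cup I'$. Let $e_a=e(x_a)$. Put
$s_a=e_a$ for $x_a\in I$ and $s_a=-e_a$ for $x_a\in I'$. The two conditions on
the charges become
\begin{equation}
  2e(J)+\sum e_a=-\frac12\deg M,\qquad\sum s_a=-\frac12\deg d.
\label{charges}
\end{equation}
The exponent of $x_a-x_b$ is $e_ae_b+s_as_b$. The exponent of $x_a-\xi$ is
$(e_aM_\xi+s_ad_\xi)/2=\lfloor e_aM_\xi/2\rfloor+\lceil s_ad_\xi/2\rceil$. So the
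coefficient of the monomial is zero if the first condition in \eref{charges}
fails. Otherwise it is
\begin{equation}
\fl\qquad
  W_d(x_1,\dots,x_K)\prod_{\xi\ne\infty}
  \Bigl[\,\prod_{x\in J}(x-\xi)^{e(x)M_\xi}
  \prod_a(x_a-\xi)^{\lfloor e_aM_\xi/2\rfloor}\Bigr]
\label{coeff}
\end{equation}
times a nonzero factor independent of $M$ and $d$. This proves sufficiency.

Conversely, take an identity, and fix a value of $\deg M$ and a number
$K\equiv\frac12\deg M$ modulo $2$. For the other parity of $K$ the corresponding
$W_d$ vanish. Since $N$ is arbitrary, we can choose all $e_a=1$ and a set $J$
that satisfies the first condition in \eref{charges}. The coefficient of this
monomial gives $\sum_MF_M=0$. Here the sum is over the centres of the chosen
degree, and $F_M$ is the sum over $d$ of the expressions \eref{coeff} multiplied
by $c_{M,d}$.

Now add $p$ points of each charge to $J$. The resulting equation is an identity
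of rational functions, in which we may set the new points of positive charge
equal to $L$ and those of negative charge equal to $R$. Thus
\begin{equation}
\fl\qquad
  \sum_M\chi_M^{\,p}F_M=0\quad(p=0,1,2,\dots),\qquad
  \chi_M=\prod_{\xi\ne\infty}\Bigl(\frac{L-\xi}{R-\xi}\Bigr)^{M_\xi}.
\end{equation}
Distinct centres of the same degree have distinct functions $\chi_M$. By
Vandermonde's determinant each $F_M$ is zero, and hence so is
$\sum_dc_{M,d}W_d(x_1,\dots,x_K)$.

\section{Proof of proposition \ref{prop-rank}. \label{proof-B}}

The symmetry $V_{-d}^T=(-1)^{|T|}V_d^T$ gives $\dim\cU(E)\le2^{r-1}$, while
\eref{V-in-A} and \eref{dim-A} give $\dim\cU(E)\le2^q$. We prove the lower
bounds.

\subsection*{Part (a).}

Linear independence is detected by a minor formed from finitely many values of
the sequences, and such a minor is a rational function of the points. It is
therefore enough to find one configuration with the required rank. For the same
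reason, if elements of $\cU(E)$ tend to $p$ independent sequences when two points
merge, then $\dim\cU(E)\ge p$ generically.

We use induction on $r+q$. If $E=0$, the claim follows from $W_0\ne0$. In cases
1--3 below we merge two points $z_i$, $z_j$ and obtain a generic configuration
$E'$ with $r-1$ points and sum $2q-2$. We show that the span of the limits
contains $\cU(E')$. We also find further limits whose span is mapped onto
$\cU(E')$ by an operator $\Lambda$ that annihilates $\cU(E')$. This gives
\begin{equation}
  \dim\cU(E)\ge2\dim\cU(E')=2^{\min(r-1,\,q)}.
\end{equation}
In these three cases $T$ contains neither $z_i$ nor $z_j$.

\emph{Case 1: $E_i\ge3$, $E_j=0$.} Form $E'$ by deleting $z_j$ and lowering $E_i$
by $2$. The calculation that gave \eref{lower} shows that, as $z_j\to z_i$, the
sequences $(z_j-z_i)^{\lfloor E_i/2\rfloor}V_d^{T\cup z_j}$ tend to nonzero
multiples of the spanning vectors of $\cU(E')$. The sequences $V_d^T$ do not
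depend on $z_j$, and $\Lambda_{z_i,E_i}$ maps their span onto $\cU(E')$.

\emph{Case 2: $E_i=2$, $E_j=0$.} Delete $z_j$ and put $E'_i=0$. Let $|d|=E'$. By
\eref{pairs}, $\cU(E)$ contains
\begin{equation}
\fl\qquad
  V_d^{T\cup z_i},\qquad(z_j-z_i)V_d^{T\cup z_i\cup z_j},\qquad
  \ev_{z_i}V_d^T,\qquad\ev_{z_i}V_d^{T\cup z_j}.
\end{equation}
As $z_j\to z_i$, the second sequence tends to $\pm2\omega(z_i)V_d^T$, where
$\omega(z_i)\ne0$. So the limits of the first two kinds span $\cU(E')$. The
fourth sequence tends to $\ev_{z_i}V_d^{T\cup z_i}$, because \eref{def-V} has no
pole at $x_a=y_b$. By \eref{undo}, $\Lambda_{z_i,2}$ maps the span of the limits
of the last two kinds onto $\cU(E')$.

\emph{Case 3: $E_i=E_j=1$.} Put $z_i=z+\varepsilon$ and $z_j=z-\varepsilon$, and
form $E'$ by replacing these two points by $z$ with the entry $0$. For $|d|=E'$
let $V_{\pm\pm}$ denote the four sequences $V^T_{d\pm[z_i]\pm[z_j]}$ divided by
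$\prod_a(x_a-z)\prod_{y\in T}(y-z)$. This division does not affect linear
independence. As $\varepsilon\to0$,
\begin{equation}
  V_{++}\to V^T_{d+2[z]},\qquad V_{--}\to V^T_{d-2[z]},\qquad V_{+-}\to V_d^T.
\end{equation}
By \eref{pairs}, the span of these limits contains $\cU(E')$ and the sequences
$\ev_zV_d^T$, which $\Lambda_{z,2}$ takes to nonzero multiples of $V_d^T$.
Further, $(V_{-+}-V_{+-})/(2\varepsilon)$ tends to the first sum in \eref{def-V}
with each term multiplied by
\begin{equation}
  \sum_a\frac{s_a}{x_a-z}+\sum_b\frac{t_b}{y_b-z}.
\end{equation}
The operator $\Lambda_{z,2}$ takes this limit to $\pm V_d^{T\cup z}$. Thus all
spanning vectors of $\cU(E')$ are obtained as images.

\emph{Case 4: $E\ne0$ and none of the above applies.} Since $\sum E_i$ is even,
no entry is $0$ and at most one entry is $1$. Hence $q\ge r$. If some $E_i\ge3$,
then $\Lambda_{z_i,E_i}$ maps $\cU(E)$ onto $\cU(E-2[z_i])$, whose dimension is
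$2^{r-1}$ by induction.

Otherwise all $E_i=2$. By \eref{pairs}, $\cU(E)$ contains the $2^{r-1}$ sequences
$V_0^{S,T}$, where $|T|$ is even and $S$ is the complement of $T$. Their levels
$D$ are distinct, and $\Lambda_DV_0^{S,T}\doteq V_0^T$. Generically
$V_0^T\ne0$, because merging the points of $T$ in pairs, as in case 2, leads to a
nonzero multiple of $W_0$. By \eref{triang}, the sequences are independent.

\subsection*{Part (b).}

Let $E_1\ge\max(1,2r-3)$. Applying \eref{lower} at the other points does not
increase the dimension and does not change $r$, so we may assume that $E_j\le2$
for $j>1$. Choose the overall sign of $d$ so that $d_1=E_1$, and use \eref{pairs}
at the points $z_j$, $j>1$, with $E_j=2$. Suppose that the resulting $2^{r-1}$
sequences satisfy a nontrivial relation. Choose a maximal set $S$ of evaluation
points occurring in it, and apply $\prod_{z\in S}\Lambda_{z,2}$. By \eref{undo},
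we get a nontrivial relation among sequences $V_d^T$ with
\begin{equation}
  d=E_1[z_1]+\sum_{j\in O}\pm[z_j],\qquad O=\{j>1:\ E_j=1\}.
\end{equation}

These sequences are labelled by distinct subsets $J=T\cup\{z_j:d_j=-1\}$ of
$\{z_2,\dots,z_r\}$. The integer $\kappa=(E_1+|O|)/2$ is at least $r-1$. The
restriction on the signs in \eref{def-V} shows that $V_d^T$ vanishes for
$K<\kappa-|J|$. For $K=\kappa-|J|$ all signs are negative, and
\begin{equation}
  V_d^T(x)\doteq\Delta(x)\prod_{a=1}^K
  \Bigl[(x_a-z_1)^{-\lfloor E_1/2\rfloor}\prod_{z\in J}(x_a-z)\Bigr].
\end{equation}
Take a set $J$ of the largest size occurring in the relation, and consider the
component $K=\kappa-|J|$. Since $K\ge r-1-|J|$, we can choose the $x_a$ to
include all points of $\{z_2,\dots,z_r\}\setminus J$ and to be generic otherwise.
Smaller sets do not contribute to this component. Every other set of the same
size contains one of the $x_a$ and gives zero, while the term of $J$ is nonzero.
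This contradiction completes the proof.

\end{document}
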